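\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}

\title{Simpler $d$-ary Cuckoo Hashing at High Load Factors\\ by Looking Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $d$-ary cuckoo hashing, every key must sit in one of $d$ random slots of an array. Kuszmaul and Mitzenmacher proved that, for any constant $\alpha>0$ and all small $\epsilon$, such a table can be filled online to load factor $1-\epsilon$ with:
\begin{itemize}
\item $d=\lceil\ln\epsilon^{-1}+\alpha\rceil$ hashes per key;
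\item expected time $O(\delta^{-1})$ for an insertion at load factor $1-\delta$;
\item expected time $O(1)$ for a positive query.
\end{itemize}
Their proof rests on the Bell--Frieze theorem about random-walk insertion near the load threshold.

In this paper, we give a short, self-contained proof of the same theorem. An evicted key first looks through its remaining hashes for an empty slot, and otherwise moves to its next hash. Looking ahead saves so many moves that the keys which run out of hashes fit into a sparse $2$-ary cuckoo table. Neither random walks nor load thresholds enter the analysis.
\end{abstract}

\section{Introduction}

Cuckoo hashing \cite{PR04} is a way to build a hash table whose queries are fast in the worst case. In its \defn{$d$-ary} form \cite{FPSS05}, a key $x$ may be stored only in the slots $h_1(x),\ldots,h_d(x)$ of an $n$-slot array, and an insertion makes room by evicting keys to their other slots. If all keys are known in advance, load factor $1-\epsilon$ can be reached with $d=\lceil\ln\epsilon^{-1}+o(1)\rceil$ \cite{DGMMPR10,FP12,FM12}. This is essentially optimal, since about an $e^{-d}$ fraction of the slots are not a hash of any key.

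When keys arrive one at a time, one would like three things together:
\begin{itemize}
\item \textbf{Goal 1:} Keep $d$ near its offline value.
\item \textbf{Goal 2:} Insert in expected time $O(\delta^{-1})$ when a $\delta$ fraction of the slots are empty.
\item \textbf{Goal 3:} Find any stored key in constant expected time.
\end{itemize}

Kuszmaul and Mitzenmacher \cite{KM25} met all three goals with \emph{bubble-up cuckoo hashing}. Their basic algorithm keeps a sparse $2$-ary cuckoo table, called the \emph{core}, inside the main table. It is easy to analyze, but needs $d\approx3\ln\epsilon^{-1}$. Their advanced algorithm brings $d$ down by giving the core many hashes per key and running it close to its load threshold. That such a core is fast is a difficult theorem of Bell and Frieze \cite{BF24}. To deal with repeated hash values, the proof in \cite{KM25} also needs a version of that theorem in which an adversary removes keys.

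\paragraph{This paper: looking ahead.} We show that a sparse $2$-ary core is enough, and obtain an elementary proof of the main theorem of \cite{KM25}.

\begin{theorem}[Proved in Section \ref{sec:main}]\label{thm:main}
For every constant $\alpha\in(0,1)$ there is an $\epsilon_0>0$ with the following property. Whenever $n^{-1/4}\le\epsilon\le\epsilon_0$, some implementation of $d$-ary cuckoo hashing on $n$ slots:
\begin{itemize}
\item has $d=\lceil\ln\epsilon^{-1}+\alpha\rceil$;
\item performs each insertion at load factor $1-\delta\le1-\epsilon$ in expected time $O(\delta^{-1})$;
\item answers each positive query in expected time $O(1)$;
\item completes $(1-\epsilon)n$ insertions with probability $1-n^{-\Omega(1)}$.
\end{itemize}
\end{theorem}

Our algorithm is a variant of bubble-up hashing. We take several ideas from \cite{KM25}: opening the hashes in phases, keeping a core in the same slots as the other keys, counting first-time probes as coupons, and querying the newest hashes first. What we change is that a key tests \emph{all} of its open hashes before it evicts anyone, and later reuses those hashes as eviction targets. One estimate, Lemma \ref{lem:last}, then controls both the size of the core and the insertion time.

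The proof uses only the inequalities of Markov, Kolmogorov and Cauchy--Schwarz. It includes the cost of working out which hash a key is using, and it covers keys with repeated hash values. The table stores nothing but the keys and $O(1)$ extra words.

\section{Related Work}

Fotakis, Pagh, Sanders, and Spirakis \cite{FPSS05} introduced $d$-ary cuckoo hashing and analyzed breadth-first insertion. Random-walk insertion was first shown to take polylogarithmic time \cite{FMM11,FPS13}, and then constant expected time in certain ranges of load \cite{FJ19,Wal22}. Bell and Frieze \cite{BF24} extended the constant bound to every fixed load below the threshold, with a constant that depends on $d$ and on the load.

Our two basic steps are old. Looking for an empty slot before committing to a move is part of Brent's method \cite{Bre73}, and of the random-walk algorithm analyzed by Frieze and Johansson \cite{FJ19}. Sending an evicted key to its next hash is last-come-first-served hashing \cite{PM89}. The observation that a coupon-collector bound leaves a random key with unprobed hashes appears in \cite{KM25} and in Kuszmaul's analysis of Brent's method \cite{Kus26}. Our treatment of the core adapts the path-counting argument of Pagh and Rodler \cite{PR04}; see also \cite{DM03}.

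Recent work obtains faster insertions from structured probe sequences. Krapivin and Kuszmaul \cite{KK26} achieve $O(\log\epsilon^{-1})$ worst-case time per operation using correlated bins. Farach-Colton, Krapivin, and Kuszmaul \cite{FKK26} achieve $O(1)$ expected time per operation without deletions. These results do not concern $\ln\epsilon^{-1}+O(1)$ independent hashes, and we know of no earlier proof of Theorem \ref{thm:main} other than that of \cite{KM25}.

\section{Preliminaries}

\paragraph{General notation.} Hidden constants may depend on $\alpha$ and on nothing else. Since $n\ge\epsilon^{-4}$, choosing $\epsilon_0$ small lets us assume that $n$ is large in terms of $\alpha$. All $o(\cdot)$ terms are for $n\to\infty$, uniformly in $\epsilon$. Note that $d=O(\log n)$.

\paragraph{Cuckoo hashing terminology.} The \defn{hashes} $h_j(x)$ are independent and uniform over the $n$ slots. The inserted keys are distinct, and the sequence of operations is fixed in advance. A \defn{move} puts a key into a slot and \defn{evicts} the previous occupant, which moves next. An insertion ends with a move into an empty slot, so an occupied slot stays occupied. An insertion may also declare \defn{failure}, which stops the process.

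An insertion made at load factor $1-\delta$ has \defn{level} $\ell=\ln\delta^{-1}$. It raises the level by $-\ln(1-1/(\delta n))$, which is at least $1/(\delta n)$ and is $o(1)$.

\paragraph{Background machinery.} Write $\operatorname{Geom}(p)$ for the number of independent trials up to and including the first success, when each succeeds with probability $p$. Appendix \ref{app:geom} derives the following from Kolmogorov's inequality.

\begin{proposition}\label{prop:geom}
Let $N\le n$, and fix probabilities $p_1,\ldots,p_N=\Omega(n^{-1/4})$. Suppose each $X_i$, conditioned on $X_1,\ldots,X_{i-1}$, is stochastically at most $\operatorname{Geom}(p_i)$. Then, with probability $1-O(n^{-1/4})$, every interval $I$ satisfies
\[
\sum_{i\in I}X_i\le\sum_{i\in I}1/p_i+2n^{7/8}.
\]
The corresponding lower bound holds if each $X_i$ is stochastically at least $\operatorname{Geom}(p_i)$.
\end{proposition}

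\section{The Look-Ahead Algorithm}\label{sec:main}

\subsection{Technical overview}

Reaching load factor $1-\delta$ takes about $n\ln\delta^{-1}$ tests of random slots. With $d\approx\ln\epsilon^{-1}+\alpha$, nearly every hash of every key must therefore be tested. In \cite{KM25}, each phase opens a block of $k$ new hashes, and a key tests one of them by moving to it. A phase thus needs about $kn$ moves, and most keys pass through the core.

We separate testing from moving. An evicted key tests all of its open hashes, and if none is empty, it moves one step along the block. When $99\%$ of the slots are occupied, learning that a hash is occupied says little about it, so the move still evicts a nearly random key.

Suppose that $t$ hashes are open. The average key then has about $\sigma=t-\ln\delta^{-1}$ untested hashes. Each move leads to about $\sigma$ new tests, and each test lowers $\sigma$ by about $1/n$. Hence $\sigma$ decays geometrically, and bringing it from $k$ down to $\alpha$ takes only about $n\ln(k/\alpha)$ moves. A key needs about $k$ moves to reach the end of the block, so for large $k$ few keys get there. Those that do can alternate between their last two hashes.

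\subsection{The algorithm}

\paragraph{Selecting parameters.} Fix an integer $k$ so large that
\[
L:=4\ln(4k/\alpha)\quad\text{satisfies}\quad k\ge40L.
\]
Take $\epsilon_0\le e^{-2k}$, so that $Q=\lfloor d/k\rfloor\ge2$. Set $t_0=0$ and $t_q=d-(Q-q)k$ for $1\le q\le Q$. \defn{Block} $q$ consists of the indices $t_{q-1}+1,\ldots,t_q$. The first block has at least $k$ and fewer than $2k$ indices, and every other block has exactly $k$.

Set $\ell_1=L$ and $\ell_q=t_q-\alpha$ for $q\ge2$. An insertion of level $\ell$ belongs to the first \defn{phase} $q$ with $\ell\le\ell_q$. Such a phase exists because $\ell_Q=d-\alpha\ge\ln\epsilon^{-1}$. During phase $q$ we write $t=t_q$, and only $h_1,\ldots,h_t$ are used.

For $q\ge2$, put $\eta_q=e^{-\ell_{q-1}}$, abbreviated $\eta$ in the current phase. Fewer than $\eta n$ slots are empty in this phase, so it has fewer than $\eta n$ insertions. Since $\ell_{q-1}\ge(q-1)L$ and $t_q<(q+1)k$, we have $\eta_q\le(\alpha/4k)^{4(q-1)}$, and hence
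\begin{equation}\label{eq:params}
\eta_q\le1/256,\qquad t_q\eta_q\le\alpha4^{-q},\qquad \alpha\le t-\ell\le3k\ \text{ throughout phase }q.
\end{equation}

\paragraph{Queries.} A query for $x$ examines $h_j(x)$ in the order
\begin{equation}\label{eq:order}
j=t-1,\ t,\ t-2,\ t-3,\ \ldots,\ 1.
\end{equation}
The \defn{rank} of a stored key $x$ is the first $j$ in this order for which $h_j(x)$ is the slot holding $x$. A key of rank $t-1$ or $t$ is in the \defn{core}.

\paragraph{Insertions.} Let $x$ be the key that needs a slot. If $x$ is new, let $i=0$. Otherwise compute its rank $i$ in the slot from which it was evicted. Then apply the first rule that fits.
\begin{itemize}
\item \textbf{Core move.} If $i=t-1$, move $x$ to $h_t(x)$. If $i=t$, move $x$ to $h_{t-1}(x)$.
\item \textbf{Landing.} If $q\ge2$, \defn{scan} $h_{i+1}(x),\ldots,h_t(x)$ in order. On meeting an empty slot, move $x$ there.
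\item \textbf{Advance.} Move $x$ to $h_j(x)$, where $j=\max(i,t_{q-1})+1$.
\end{itemize}
An insertion declares failure after $\delta^{-1}\ln^4n$ moves. A key that joins the core stays in it until the phase ends. There are no scans in phase $1$, because in a sparse table they would reveal too much.

\paragraph{Analysis outline.} Subsection \ref{sec:reveal} records what remains random as the algorithm runs. Subsection \ref{sec:size} shows that the core is small, and Subsection \ref{sec:runs} that core moves are cheap. Subsections \ref{sec:insert} and \ref{sec:query} then prove Theorem \ref{thm:main}.

\subsection{Revealing the hashes}\label{sec:reveal}

In the analysis, we learn about the hashes only through the following questions.
\begin{enumerate}
\item When $x$ moves to $h_j(x)$, we ask for the value of $h_j(x)$.
\item When a scan examines $h_j(x)$, we ask whether that slot is empty.
\item After each move of $x$, and for each stored $x$ when a phase begins, we find $\rank(x)$. That is, we ask in the order \eqref{eq:order} whether $h_j(x)$ holds $x$, until the answer is yes.
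\end{enumerate}
The answers form the \defn{history}, which determines everything the algorithm has done. A hash is \defn{hidden} until its value is revealed by question 1 or by a yes to question 3. A \defn{probe} is a scan of, or a move to, a hidden hash that has not been scanned before.

A key is \defn{regular} until question 3 gets a yes for one of its hidden hashes. This can happen only if two of its hashes are equal. A key is \defn{resting} if it was stored when the current phase began and has not been evicted since.

\begin{lemma}\label{lem:ranks}
The following hold at all times.
\begin{enumerate}
\item[(a)] Ranks never decrease, except from $t$ to $t-1$.
\item[(b)] Every advance, and a key's first core move in a phase, goes to a hidden hash in the current block.
\item[(c)] The hashes of $x$ with index above $\rank(x)+2k$ are hidden and unprobed.
\item[(d)] If $x$ is regular, then its rank is an index to which it has moved. Its unprobed hashes are hidden and lie above its rank.
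\end{enumerate}
\end{lemma}
\begin{proof}
(a) A move to index $j$ gives rank at least $\min(j,t-1)$, and $j$ exceeds the old rank except in a core move from $t$. Opening a block can only raise ranks.

(b) When a hash is revealed, the key either is in the core or gets a rank at least that index. By (a), the hashes of a non-core key that lie in the current block above its rank are therefore hidden. An advance goes to one of these. When a key joins the core, only one of $h_{t-1},h_t$ is revealed, because question 3 stops at the first match and a scan reaches $h_t$ only if $h_{t-1}$ is occupied. The first core move goes to the other one.

(c) An advance or core move leaves the rank above $t-2k$. A landing probes nothing above the new rank, and question 3 reveals only the hash at the rank. Now use (a) and induction.

(d) The revealed hashes of a regular key are those to which it has moved, and these have all been probed. A move either goes at most one index above the rank or follows a scan of all indices in between. By induction, every hash up to the rank has been probed.
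\end{proof}

\begin{lemma}\label{lem:random}
Given the history, the hidden hashes are independent, and each is uniform on a set determined by the history. Moreover:
\begin{enumerate}
\item[(a)] A probe finds an empty slot with probability between $\delta$ and $\delta n/(n-d)$. The insertion completes exactly when a probe does so.
\item[(b)] For a hidden hash of $x$ in the current block, the set has at least $0.99n$ slots, including the slot of every resting key other than $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each question concerns a single hash and is determined by earlier answers. So the hashes remain independent, each uniform on the values consistent with the answers about it.

For a hidden, unprobed hash of $x$, the only excluded values are slots that $x$ has held. There are at most $d$ of these, and all are occupied. A hash that is revealed, or that an earlier scan found occupied, cannot point to an empty slot. This proves (a).

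No question about block $q$ is asked before phase $q$. The excluded values in (b) are thus slots that $x$ has held during this phase and, if $q\ge2$, slots that were empty during this phase. There are at most $d+n/256$ of these, and none holds another resting key.
\end{proof}

Call the history \defn{typical} if the following have held at every moment so far:
\begin{itemize}
\item During an insertion of level $\ell$, the total number of probes since the table was created is at most $n\ell+n^{0.9}$. When that insertion completes, it is at least $n\ell-n^{0.9}$.
\item At most $\sqrt n$ keys are irregular.
\end{itemize}

\begin{lemma}\label{lem:typical}
With probability $1-n^{-\Omega(1)}$, the history is always typical.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:random}(a), the number of probes in an insertion is stochastically at most $\operatorname{Geom}(\delta)$. It is at least $\operatorname{Geom}(\min\{1,\delta n/(n-d)\})$ if we count it as infinite when the insertion does not complete. For an insertion made with $m=(1-\delta)n$ keys present, $\sum_{i=0}^{m}n/(n-i)$ lies between $n\ell$ and $n\ell+\delta^{-1}$. Proposition \ref{prop:geom} now gives the first condition. The expected number of keys with two equal hashes is at most $d^2$, so Markov's inequality gives the second.
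\end{proof}

\subsection{Bounding the number of core keys}\label{sec:size}

\begin{proposition}\label{prop:size}
With probability $1-n^{-\Omega(1)}$, at most $n/20$ keys join the core in each phase.
\end{proposition}

The main step is to show that every advance has a good chance of finishing the insertion.

\begin{lemma}\label{lem:last}
Let $p=\delta$ in phase $1$, and $p=\delta(t-\ell)/4$ in later phases. Given any typical history that leads to an advance, that advance is the last one of its insertion with probability at least $p$.
\end{lemma}
\begin{proof}
Phase $1$ has no scans, so there every advance is a probe, and Lemma \ref{lem:random}(a) applies.

Suppose $q\ge2$, and let $u(y)$ count the unprobed hashes among $h_1(y),\ldots,h_t(y)$. As the history is typical, the sum of $u$ over all keys present is at least $(1-\delta)nt-n\ell-o(n)$.

A regular key that has been inserted or evicted in this phase started outside the core, by Lemma \ref{lem:ranks}(d), and so has made a scan. Unless it has landed in this phase, it has $u(y)=0$. At most $\eta n$ keys have landed in this phase, and at most $\sqrt n$ are irregular. Thus the set $S$ of regular resting keys satisfies
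\[
\sum_{y\in S}u(y)\ \ge\ (1-\delta)nt-n\ell-t\eta n-o(n)\ \ge\ n\bigl(t-\ell-2t\eta-o(1)\bigr)\ \ge\ \frac{n(t-\ell)}2,
\]
where the last step uses \eqref{eq:params}.

By Lemmas \ref{lem:ranks}(b) and \ref{lem:random}(b), the advance evicts any given $y\in S$ with probability at least $1/n$. Such a key is outside the core, and its scan covers all of its unprobed hashes. So it lands with probability at least $1-(1-\delta)^{u(y)}$. This is at least $\delta u(y)/2$, because $\delta u(y)\le\eta t\le1$. Summing over $y\in S$ gives $\delta(t-\ell)/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size}]
By Lemma \ref{lem:last}, the number of advances that an insertion makes while the history is typical is stochastically at most $\operatorname{Geom}(p)$. Apply Proposition \ref{prop:geom} and Lemma \ref{lem:typical}. With probability $1-n^{-\Omega(1)}$, the history is always typical and each phase has at most $\sum1/p+o(n)$ advances, where the sum is over the insertions of the phase.

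Each insertion raises the level by at least $1/(\delta n)$. In phase $1$, this gives $\sum1/p\le nL+o(n)$. In a later phase, $\sigma=t-\ell$ starts at $3k$ or less and ends at $\alpha-o(1)$ or more, so
\[
\sum\frac1p=\sum\frac4{\delta\sigma}\le4n\int_{\alpha-o(1)}^{3k}\frac{\mathrm d\sigma}{\sigma}\le4n\ln\frac{4k}\alpha=nL.
\]

A regular key that does not land during the phase joins the core only after advancing to each of the indices $t_{q-1}+1,\ldots,t-1$. This takes at least $k-1$ advances. The number of keys that join is therefore at most
\[
\frac{nL+o(n)}{k-1}+\frac n{256}+\sqrt n\le\frac n{20}.\qedhere
\]
\end{proof}

\subsection{Bounding the number of core moves}\label{sec:runs}

The \defn{run} of an advance is the sequence of core moves directly after it. Every core move lies in a run. For a given insertion, let $R_j$ be the length of the run of its $j$-th advance, or $0$ if there is no such advance.

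\begin{proposition}\label{prop:runs}
There is an event $\G$ of probability $1-n^{-\Omega(1)}$, on which the history is always typical, such that for every insertion and all integers $j\ge1$ and $s\ge0$,
\[
\Pr[\G\text{ and }R_j\ge3s+2]\le2\cdot0.3^s.
\]
\end{proposition}

Fix a phase, and number the core keys in the order in which they join, breaking ties arbitrarily. The \defn{first end} of a core key is the slot in which it joins. Its \defn{second end} is the target of its first core move. The keys that have both ends are the edges of a multigraph on the slots.

A \defn{draw} is an end or the target of an advance. If a key joins the core by an advance, then that target and its first end are the same draw. We name a draw in one of three ways: as a given end of the core key with a given number; as the target of the $j$-th advance of a given insertion; or as the second end of the key that joins by that advance.

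\begin{lemma}\label{lem:draws}
Fix $b$ names, divided into $g$ nonempty groups. The probability that they name $b$ different draws, and that the draws in each group are the same slot, is at most $(3/n)^{b-g}$.
\end{lemma}
\begin{proof}
Before revealing the target of a move, reveal whether the key joins the core by that move. Then the names of a draw are known before its value. Since $b-g$ of the draws must match an earlier member of their group, it suffices to show that a draw equals any given earlier draw with conditional probability at most $3/n$.

Keys that join when the phase begins hold different slots, and these draws precede all others. A landing goes to a slot that was empty. In both cases the probability is $0$. A first core move, or an advance to index $t-1$, is uniform on at least $0.99n$ slots, by Lemmas \ref{lem:ranks}(b) and \ref{lem:random}(b).

It remains to consider an advance of $x$ to an index $i<t-1$. The hashes $X=h_i(x)$, $Y=h_{t-1}(x)$ and $Z=h_t(x)$ are independent, each uniform on at least $0.99n$ slots. The key joins if and only if $X\in\{Y,Z\}$, which has probability between $0.98/n$ and $2/(0.99n)$. So, for any slot $v$,
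\[
\Pr[X=v\mid x\text{ joins}]\le\frac{2/(0.99n)^2}{0.98/n}<\frac3n,\qquad
\Pr[X=v\mid x\text{ does not join}]\le\frac{1/(0.99n)}{1-2/(0.99n)}<\frac3n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:runs}]
A \defn{knot} is a simple path on $r\ge1$ vertices together with two more edges, one from each endpoint of the path to a vertex of the path. Consider knots among the first $n/20$ core keys of a phase. There are at most $(n/10)^{r+1}$ ways to choose and orient the edges, and $r^2$ ways to attach the two extra ones. Each choice puts $2r+2$ draws into $r$ groups. By Lemma \ref{lem:draws}, such a knot exists with probability at most
\[
\sum_{r\ge1}r^2(n/10)^{r+1}(3/n)^{r+2}=O(1/n).
\]
Let $\G$ be the event that the history is always typical, and that every phase has at most $n/20$ core keys and no knot. By Lemma \ref{lem:typical}, Proposition \ref{prop:size} and a union bound over the phases, $\Pr[\G]=1-n^{-\Omega(1)}$.

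Suppose the $j$-th advance moves $x$ to $v_0$. Its run begins by following a simple path $v_0,\ldots,v_a$, until it either stops or makes a move back to some $v_i$. In the latter case, the keys now in $v_i,v_{i-1},\ldots,v_1$ each step back, and $x$ is evicted. If $x$ is not in the core, the run stops. Otherwise $x$ moves to its second end $w_0$, and the run follows a path $w_0,\ldots,w_{a'}$ of new slots. If the move of $x$ or any later move returned to a visited slot, the edges traversed would form a knot.

On $\G$ we therefore have $R_j\le2a+a'+2$, where $a'=0$ if there is no second path. So $R_j\ge3s+2$ requires a path of $s$ edges, none of them $x$, that starts at $v_0$ or at $w_0$. For each of the two starts, there are at most $(n/10)^s$ ways to choose and orient the edges. Each choice puts $2s+1$ draws, counting the start, into $s+1$ groups. Lemma \ref{lem:draws} bounds the total probability by $2(n/10)^s(3/n)^s$.
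\end{proof}

\subsection{Bounding insertion time and failure probability}\label{sec:insert}

Fix an insertion at load factor $1-\delta$, and suppose it makes $P$ probes and $J$ advances. Lemma \ref{lem:random}(a) gives $\E[P]\le\delta^{-1}$. Since $p\ge\alpha\delta/4$ in Lemma \ref{lem:last},
\begin{equation}\label{eq:J}
\Pr[\G\text{ and }J>j]\le(1-\alpha\delta/4)^j\qquad\text{for all integers }j\ge0.
\end{equation}

\paragraph{Failures.} If $J\le\delta^{-1}\ln^2n$ and every $R_j$ is at most $\frac12\ln^2n$, the insertion makes fewer than $\delta^{-1}\ln^4n$ moves. By \eqref{eq:J} and Proposition \ref{prop:runs}, the probability that $\G$ holds and the insertion fails is thus $n^{-\omega(1)}$. Summing over the insertions and adding $\Pr[\neg\G]$ gives total failure probability $n^{-\Omega(1)}$.

\paragraph{Time.} A core move takes $O(1)$ time, including the computation of the rank. Any other move, by a key of rank $i$, takes $O(t-i)$ time. For an advance in phase $1$ this is $O(k)$. A later advance follows a complete scan, which makes at least $t-i-2k$ probes by Lemma \ref{lem:ranks}(c). There is at most one landing, and it costs $O(t)$, where $t\le\ell+3k=O(\delta^{-1})$. The total time is therefore
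\[
O\Bigl(\delta^{-1}+P+\sum_{j\le J}(k+R_j)\Bigr).
\]
Proposition \ref{prop:runs} gives $\E[\mathbf 1_\G(k+R_j)^2]=O(k^2)$. By the Cauchy--Schwarz inequality and \eqref{eq:J},
\[
\E\Bigl[\mathbf 1_\G\sum_{j\le J}(k+R_j)\Bigr]\le O(k)\sum_{j\ge1}\Pr[\G\text{ and }J\ge j]^{1/2}=O\Bigl(\frac k{\alpha\delta}\Bigr)=O(\delta^{-1}).
\]
Outside $\G$, the failure rule limits the time to $O(d\,\delta^{-1}\ln^4n)$, which adds $o(\delta^{-1})$ to the expectation. So the expected insertion time is $O(\delta^{-1})$.

\subsection{Bounding positive query time}\label{sec:query}

We first show that each phase makes enough advances to disturb any given key with constant probability.

\begin{lemma}\label{lem:many}
On $\G$, every completed phase $q\ge2$ has at least $n/2$ advances.
\end{lemma}
\begin{proof}
By the end of the phase there have been at least $n(t-\alpha)-o(n)$ probes, of which at most $n(t-k)$ are in earlier blocks. So block $q$ has received at least $(k-1)n$ probes, from at least $(1-1/k)n$ different keys. Each of these keys advanced during the phase, unless it landed during the phase or is irregular. There are at most $n/256+\sqrt n$ such exceptions.
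\end{proof}

\begin{proposition}\label{prop:query}
A query for any fixed stored key $y$ takes $O(1)$ expected time.
\end{proposition}
\begin{proof}
Suppose the query occurs in phase $q$. A query costs $O(d)$ at worst, so we may ignore the outcomes in which $\G$ does not hold or the table has failed. The number of slots examined is at most
\[
2k+k\cdot\bigl|\{s:\ 2\le s\le q,\ \rank(y)\le t_{s-1}\}\bigr|.
\]
An advance or core move in phase $s$ or later puts the rank of $y$ above $t_{s-1}$ for good, by Lemma \ref{lem:ranks}(a). So $\rank(y)\le t_{s-1}$ requires one of the following two events.

\emph{The key $y$ has landed in some phase $r\ge s$.} In phase $r$ it makes at most $t_r$ probes, each of which succeeds with probability at most $2\eta_r$. By \eqref{eq:params}, this event has probability at most $\sum_{r\ge s}2t_r\eta_r\le3\cdot4^{-s}$.

\emph{The key $y$ was stored when phase $s$ began and has not been evicted since.} By Lemma \ref{lem:many}, it has then survived at least $(q-s)n/2$ advances. Each advance evicts a resting key with conditional probability at least $1/n$, by Lemmas \ref{lem:ranks}(b) and \ref{lem:random}(b). So this event, together with $\G$, has probability at most $e^{-(q-s)/2}$.

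Both bounds sum to $O(1)$ over $s$, so the expected query time is $O(k)=O(1)$.
\end{proof}

Together with Subsection \ref{sec:insert}, this completes the proof of Theorem \ref{thm:main}.

\section{Conclusion}

Looking ahead cuts the number of advances in a phase to $O(n\log(k/\alpha))$, which lets a sparse $2$-ary core take the place of a nearly full random-walk table. The proof also makes the dependence on $\alpha$ explicit. One can take $k=O(\log(2/\alpha))$, and then insertions cost $O(k/(\alpha\delta))$ and positive queries cost $O(k)$, with absolute hidden constants.

Two questions from \cite{KM25} are not settled here.
\begin{enumerate}
\item Can insertions take $O(\epsilon^{-1})$ expected time when $\alpha=o(1)$? In our algorithm, an advance late in a phase leads to only about $\alpha$ new probes, which costs a factor of $1/\alpha$.
\item Do the same bounds hold for an explicit, practical family of hash functions?
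\end{enumerate}

\appendix
\section{Proof of Proposition \ref{prop:geom}}\label{app:geom}

Take independent uniform variables $U_1,\ldots,U_N$ in $[0,1]$. Generate $X_i$ as the $U_i$-quantile of its conditional distribution, and let $G_i$ be the $U_i$-quantile of $\operatorname{Geom}(p_i)$. The $G_i$ are independent, and $X_i\le G_i$ for all $i$ (or $X_i\ge G_i$ for all $i$, in the lower-bound case). Their total variance is $V\le\sum_ip_i^{-2}=O(n^{3/2})$. Kolmogorov's inequality states that, for every $\lambda>0$,
\[
\Pr\Bigl[\max_{m\le N}\Bigl|\sum_{i\le m}(G_i-\E[G_i])\Bigr|\ge\lambda\Bigr]\le V/\lambda^2.
\]
Take $\lambda=n^{7/8}$, so that the right side is $O(n^{-1/4})$. Since $\E[G_i]=1/p_i$, and a sum over an interval is a difference of two prefix sums, the proposition follows. \qed

\end{document}
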